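\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{defini}{Definition}
\newtheorem{Remark}{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Qq}{\mathcal Q}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Yy}{\mathcal Y}
\newcommand{\Zz}{\mathcal Z}
\newcommand{\fr}{\mathfrak}
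\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}

\title{Weakly random Lie group actions on compact manifolds:\\ Complete expansions and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Small random perturbations of a rotation define a Markov chain on a compact homogeneous space. Sadel and Schulz-Baldes computed its Birkhoff sums to lowest order, assuming that the mean perturbation commutes with the rotation. We remove this assumption and obtain the expansion to every order. If the noise alone is bracket generating, which is automatic when the first Betti number vanishes, no Diophantine condition is needed, and the expansion holds at each fixed time with an exponentially decaying transient. If the fundamental group is virtually nilpotent, we prove that the invariant measure is unique for all but countably many small couplings. This confirms a conjecture of these authors for such manifolds. Lyapunov exponents of random Jacobi matrices are treated as an application.
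\end{abstract}

\section{Main results and discussion}

This paper computes the long-time behavior of weakly random Lie group actions to all orders in the coupling constant, and studies when their invariant measure is unique. The statements come first. Their relation to \cite{SSB} and to other work is explained in the remarks that follow them.

Let a Lie group $\Gg\subset\mathrm{GL}(L,\CC)$ with Lie algebra $\fr g$ act smoothly and transitively on a closed connected Riemannian manifold $\Mm$ with volume measure $\mu$. As in \cite{SSB}, consider
\begin{equation}\label{eq-T}
\Tt_{\lambda,\sigma}=\Rr\exp\Big(\sum_{n\ge1}\lambda^n\Pp_{n,\sigma}\Big),
\qquad \Rr\in\Gg,\quad \Pp_{n,\sigma}\in\fr g,\quad\|\Pp_{n,\sigma}\|\le C^n,
\end{equation}
depending measurably on a point $\sigma$ of a probability space $(\Sigma,\mathbf p)$. Applying independent copies of $\Tt_{\lambda,\sigma}$ to a point $x_0$ gives a Markov chain. Its transition operator and averaged Birkhoff sums are
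\[
T_\lambda f(x)=\EE f(\Tt_{\lambda,\sigma}\cdot x),\qquad
I_{\lambda,N}(f)=\frac1N\sum_{n=0}^{N-1}T_\lambda^nf(x_0).
\]
An \emph{invariant measure} is a probability measure $\nu$ with $\nu(T_\lambda f)=\nu(f)$ for all continuous $f$. No regularity of the distribution of $\Tt_{\lambda,\sigma}$ is required.

Put $\Pp=\EE\Pp_{1,\sigma}$ and $\Qq_\sigma=\Pp_{1,\sigma}-\Pp$. We assume throughout that the groups
\[
\langle\Rr\rangle=\overline{\{\Rr^k:k\in\ZZ\}},\qquad
\langle\hat{\Pp}\rangle=\overline{\exp(\RR\hat{\Pp})},\qquad\text{where }
\hat{\Pp}=\int_{\langle\Rr\rangle}dR\,\Ad_R\Pp,
\]
are compact. Haar measures are normalized. We do not assume that $\Rr$ commutes with $\Pp$. It always commutes with $\hat{\Pp}$, so $\Aa=\langle\Rr\rangle\langle\hat{\Pp}\rangle$ is a compact Abelian group, possibly disconnected. Denote its Lie algebra by $\fr r$. Let $\fr w$ be the smallest $\Ad_\Aa$-invariant Lie algebra containing $\Qq_\sigma$ almost surely, and set $\fr v=\fr w+\fr r$. Note that $[\fr v,\fr v]\subset\fr w$.

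For $Y\in\fr g$ write $\partial_Yf(x)=\frac d{dt}|_{t=0}f(e^{tY}\cdot x)$. A subalgebra of $\fr g$ is called \emph{transitive} if its vector fields span every tangent space. This is equivalent to transitivity of the associated connected group \cite[Lemma 1]{SSB}.

\medskip
\noindent\emph{Coupling hypothesis}: $\fr v$ is transitive.

\medskip
If $\Rr$ and $\Pp$ commute, this is exactly the hypothesis of \cite{SSB}.

\begin{defini}
A smooth function has \emph{low frequencies} if its translates under $\Aa$ span a finite-dimensional space. For a character $\chi\ne1$ of $\Aa$, let $\delta(\chi)=|\chi(\Rr)-1|$ if $\chi(\Rr)\neq1$, and $\delta(\chi)=|d\chi(\hat{\Pp})|$ otherwise. Then $\delta(\chi)>0$. The pair $(\Rr,\hat{\Pp})$ is \emph{Diophantine} if $\delta(\chi)\ge c(1+\|d\chi\|)^{-s}$ for some $c,s>0$ and all $\chi\neq1$.
\end{defini}

\begin{theo}\label{theo-birk}
Assume the coupling hypothesis. There are $\rho_m\in C^\infty(\Mm)$, $m\ge0$, with $\int d\mu\,\rho_m=\delta_{m,0}$, with $\rho_0>0$, and with $\rho_0\mu$ invariant under $\Aa$, such that the following holds. Let $f$ be smooth, and suppose that $(\Rr,\hat{\Pp})$ is Diophantine or that $f$ has low frequencies. Then for every $M\geq0$, uniformly in $x_0$, $N$ and small $\lambda>0$,
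\begin{equation}\label{eq-birk}
I_{\lambda,N}(f)=\sum_{m=0}^M\lambda^m\int d\mu\,\rho_mf
+\Oo\Big(\frac1{N\lambda^2}+\lambda^{M+1}\Big).
\end{equation}
\end{theo}

Often both the arithmetic condition and the time average can be dispensed with. Let $b_1(\Mm)$ denote the first Betti number.

\begin{theo}\label{theo-mix}
Suppose that $\fr w$ is transitive. This follows from the coupling hypothesis if $b_1(\Mm)=0$. Then there is $\kappa>0$, and for every $M\ge0$ there are $C$ and $k$, such that
\begin{equation}\label{eq-mix}
\Big\|T_\lambda^nf-\sum_{m=0}^M\lambda^m\int d\mu\,\rho_mf\Big\|_\infty
\le C\big(e^{-\kappa\lambda^2n}+\lambda^{M+1}\big)\|f\|_{C^k}
\end{equation}
for all smooth $f$, all $n\ge0$ and all small $\lambda>0$. In particular, \eqref{eq-birk} holds for every smooth $f$ without a Diophantine condition.
\end{theo}

\begin{coro}\label{coro}
Assume the coupling hypothesis and choose an invariant measure $\nu_\lambda$ for each $\lambda$. For $f$ as in either theorem, $\nu_\lambda(f)$ has the asymptotic series $\sum_m\lambda^m\int d\mu\,\rho_mf$. Moreover, $\nu_\lambda\to\rho_0\mu$ weakly as $\lambda\to0$.
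\end{coro}

\begin{proof}
Integrate \eqref{eq-birk} against $\nu_\lambda(dx_0)$ and let $N\to\infty$. For the last claim, use that functions with low frequencies are dense in $C(\Mm)$.
\end{proof}

An asymptotic series cannot distinguish measures that agree to all orders. The next result therefore needs different arguments.

\begin{theo}\label{theo-unique}
Assume the coupling hypothesis, and suppose that $\pi_1(\Mm)$ has a nilpotent subgroup of finite index. Then there is $\lambda_0>0$ such that the invariant measure is unique for all but countably many $\lambda\in(0,\lambda_0]$. If in addition $b_1(\Mm)=0$, it is unique for every $\lambda\in(0,\lambda_0]$.
\end{theo}

\begin{Remark}
Sadel and Schulz-Baldes prove \eqref{eq-birk} for all $M$ when $\Rr=\one$ and $\Pp=0$ \cite[Theorem 1]{SSB}. Otherwise they obtain only $M=0$ \cite[Theorem 2]{SSB}. They assume that $\Rr$ and $\Pp$ commute and, unless $f$ has low frequencies, that both are Diophantine and that $\Mm$ is a quotient of compact Lie groups. Their Diophantine conditions imply ours, by restricting characters to $\langle\Rr\rangle$ and $\langle\hat{\Pp}\rangle$. Thus Theorem~\ref{theo-birk} contains both of their theorems. It also confirms the expectation in \cite[Remark 7]{SSB} that only conditions on $\hat{\Pp}$ are needed. Theorem~\ref{theo-mix} applies under the coupling hypothesis alone on any manifold with finite fundamental group, such as a complex flag manifold.
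\end{Remark}

\begin{Remark}
The arithmetic condition cannot be dropped from Theorem~\ref{theo-birk} itself. Let $\Tt_\lambda$ be the translation of $\RR/\ZZ$ by $\theta+\lambda^2$, with $\theta=-\sum_{j\ge1}10^{-j!}$. Then $\fr r$ is transitive and $\fr w=0$. Put $q_k=10^{k!}$ and $\lambda_k^2=\sum_{j>k}10^{-j!}$. The function $f(x)=\sum_k\lambda_k^{1/2}\cos(2\pi q_kx)$ is smooth with mean zero. However, $q_k(\theta+\lambda_k^2)\in\ZZ$, so $\lim_NI_{\lambda_k,N}(f)\ge\lambda_k^{1/2}$ for $x_0=0$.
\end{Remark}

\begin{Remark}
Uniqueness for Lebesgue almost every small $\lambda$ is conjectured in \cite[Remark 1]{SSB}. The example given there, rotation of a circle by $\pm\pi\lambda$, shows that a dense countable exceptional set can occur. Quotients of compact Lie groups have virtually Abelian fundamental group. Hence Theorem~\ref{theo-unique} proves the conjecture on all manifolds admitted in \cite[Theorem 2(i)]{SSB}, and also on nilmanifolds, for any transitive $\Gg$. We do not prove it for arbitrary fundamental groups.
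\end{Remark}

\begin{Remark}
Higher-order weak disorder expansions for Anderson models were studied by Bovier and Klein \cite{BK}, Campanino and Klein \cite{CK} and Speis \cite{Sp}. The expansions of \cite{CK} concern rational angles and absolutely continuous disorder. For low-order results on $2\times2$ matrices, including noncentered perturbations, see \cite{DS} and its references. The use of a Poisson equation for a Fokker--Planck operator is taken from \cite{SSB}. The proof of Theorem~\ref{theo-mix} uses the modified Kolmogorov equation of Debussche and Faou \cite{DF}, who, following Talay and Tubaro \cite{TT}, proved estimates like \eqref{eq-mix} for Euler schemes. For $\Rr=\one$ and $\Pp=0$ our argument is essentially theirs. What allows us to include the two fast rotations is a normal form of Birkhoff type. It is constructed in the algebra generated by the $\partial_Y$, where only finitely many divisors occur at each order.
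\end{Remark}

\begin{Remark}
The results closest to Theorem~\ref{theo-unique} are those of Guivarc'h and Raugi \cite{GR} and Benoist and Quint \cite{BQ1}. They describe the invariant measures of Zariski dense walks in semisimple groups on isometric extensions of flag manifolds and on projective spaces. There may be several such measures. B\'enard and Zhang \cite{BZ} prove uniqueness of the atom-free invariant measure for nearly conservative random diffeomorphisms under gap and pinching conditions. In Theorem~\ref{theo-unique} the group generated by the steps varies with $\lambda$ and need not be reductive, and all Lyapunov exponents may vanish. The proof borrows the commutator argument of Zassenhaus and Kazhdan--Margulis (see \cite{Rag,BrG}), Furstenberg's argument for compact extensions \cite{Fu1}, and Hopf's argument along stable manifolds.
\end{Remark}

Section~\ref{sec-nf} constructs the normal form and the densities $\rho_m$. The three theorems are proved in Sections~\ref{sec-birk}, \ref{sec-mix} and~\ref{sec-unique}. Section~\ref{sec-app} treats Lyapunov exponents. Two auxiliary results on Lie groups are proved in the appendices.

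\section{Normal form and Fokker--Planck operator}\label{sec-nf}

The coupling hypothesis is assumed from now on. Changing the metric multiplies all densities by one positive smooth function, so we take the metric to be $\Aa$-invariant. Write $U_af(x)=f(a\cdot x)$ for $a\in\Aa$. These operators are uniformly bounded on each $C^k(\Mm)$. Transposes with respect to $\langle f,g\rangle=\int d\mu\,fg$ are denoted by a star.

\begin{lemma}\label{lem-conj}
It suffices to prove the theorems when $\Pp=\hat{\Pp}$.
\end{lemma}

\begin{proof}
The average over $\langle\Rr\rangle$ is the projection onto the kernel of $1-\Ad_\Rr^{-1}$ along its range. Hence $\Pp-\hat{\Pp}=S-\Ad_\Rr^{-1}S$ for some $S\in\fr g$. The family $\Tt'_{\lambda,\sigma}=e^{\lambda S}\Tt_{\lambda,\sigma}e^{-\lambda S}$ has the form \eqref{eq-T}, by the Baker--Campbell--Hausdorff formula and Cauchy's estimates. Its first-order term is $\hat{\Pp}+\Qq_\sigma$, so $\Aa$ and $\fr w$ are unchanged. Conjugation gives a bijection between invariant measures, and
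\[
T_\lambda^nf(x)=\sum_{j=0}^M\frac{(-\lambda)^j}{j!}\big((T'_\lambda)^n\partial_S^jf\big)(e^{\lambda S}\cdot x)
+\Oo(\lambda^{M+1}\|f\|_{C^{M+1}})
\]
uniformly in $n$. As $U_a^{-1}\partial_YU_a=\partial_{\Ad_aY}$, each $\partial_Y$ preserves low frequencies. So the expansions for $T'_\lambda$ give those for $T_\lambda$, with the same $\rho_0$.
\end{proof}

From here on $\Pp=\hat{\Pp}$. Put $a_\lambda=\Rr e^{\lambda\Pp}\in\Aa$ and $U_\lambda=U_{a_\lambda}$. Let $\Dd$ be the complex span of all nonempty products of the $\partial_Y$, $Y\in\fr g$. Its elements annihilate constants. Products of bounded length span a finite-dimensional space that is stable under conjugation by $\Aa$. Therefore each element of $\Dd$ is a \emph{finite} sum of operators $D$ having a weight $\chi$, meaning that $U_aDU_a^{-1}=\chi(a)D$ for all $a\in\Aa$.

Expanding $a_\lambda^{-1}\Tt_{\lambda,\sigma}$ shows that the Taylor series of $T_\lambda$ is $D_\lambda U_\lambda$, where
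\[
D_\lambda\in1+\lambda^2\Ll+\lambda^3\Dd[[\lambda]],\qquad
\Ll=\EE\big(\tfrac12\partial_{\Qq_\sigma}^2+\partial_{\Pp_{2,\sigma}}\big).
\]
In identities of formal series, $U_\lambda$ stands for $e^{\lambda\partial_\Pp}U_\Rr$. Set $\hat{\Ll}=\int_\Aa da\,U_a\Ll U_a^{-1}$.

\begin{proposi}\label{prop-nf}
There are formal series $W_\lambda\in1+\lambda\Dd[[\lambda]]$ and $Z_\lambda=1+\sum_{n\ge2}\lambda^nZ_n$, with $Z_2=\hat{\Ll}$ and all $Z_n\in\Dd$ commuting with $\Aa$, such that
\begin{equation}\label{eq-nf}
D_\lambda U_\lambda W_\lambda=W_\lambda Z_\lambda U_\lambda.
\end{equation}
\end{proposi}

\begin{proof}
Let $V\in1+\lambda^2\Dd[[\lambda]]$, let $D\in\Dd$ have weight $\chi$, and let $k\geq1$. Conjugating $VU_\lambda$ by $1+\lambda^kD$ gives $V'U_\lambda$, with
\[
V'=V+\lambda^k(1+\lambda^kD)^{-1}\big([V,D]+(\chi(a_\lambda)-1)VD\big).
\]
Suppose that the coefficient of $\lambda^n$ in $V$, $n\geq2$, has a component $D'$ of weight $\chi\ne1$. If $\chi(\Rr)\ne1$, take $k=n$ and $D=D'/(1-\chi(\Rr))$. Otherwise $d\chi(\Pp)\ne0$, and we take $k=n-1$ and $D=-D'/d\chi(\Pp)$. Since $[V,D]=\Oo(\lambda^2)$, both choices give $V'=V-\lambda^nD'+\Oo(\lambda^{n+1})$.

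Start from $V=D_\lambda$ and remove the nontrivial weights at the orders $n=2,3,\dots$ in turn. Each order takes finitely many steps, all with $k\ge n-1$. So the product of the conjugating factors converges as a formal series. At order two, the component of trivial weight remains, and it is $\hat{\Ll}$.
\end{proof}

The following properties of H\"ormander operators are known.

\begin{proposi}\label{prop-hor}
Let $\Ll'=\sum_{i\ge1}\partial_{Y_i}^2+\partial_{Y_0}$, where the finitely many $Y_i$, $i\ge1$, generate a transitive Lie algebra.
\begin{enumerate}
\item[\rm(i)] The kernel of $\Ll'^*$ is spanned by a smooth probability density $\rho>0$. The operator $\Ll'$ is bijective on $C^\infty(\Mm)/\CC$, and $\Ll'^*$ is bijective on the smooth functions of integral zero.
\item[\rm(ii)] For some $\kappa>0$ and all $k$, $t\ge0$, one has
$\|e^{t\Ll'}f-\langle\rho,f\rangle\|_{C^k}\le C_ke^{-2\kappa t}\|f\|_{C^k}$.
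\end{enumerate}
\end{proposi}

\begin{proof}
By H\"ormander's theorem and the support theorem, $e^{t\Ll'}$ has a smooth, strictly positive kernel for $t>0$; see \cite{IK}. This gives $\rho>0$. The rest of (i) is \cite[Proposition 4]{SSB} together with hypoellipticity. Doeblin's theorem gives (ii) for $k=0$. Since $e^{\Ll'}$ maps $C^0$ boundedly into $C^k$, (ii) follows for $t\ge1$. For $t\le1$, use the moment bounds for the derivatives of the stochastic flow \cite{Ku}.
\end{proof}

Diagonalizing the covariance of $\Ad_a\Qq_\sigma$ under $da\otimes\mathbf p$ puts $\hat{\Ll}$ in the form $\sum_{i\geq1}\partial_{Y_i}^2+\partial_{Y_0}$, with the $Y_i$, $i\ge1$, generating $\fr w$. As in \cite{SSB}, let $\tilde{\Ll}$ be obtained by adding $\partial_Y^2$ for $Y$ in a basis of $\fr r$. Proposition~\ref{prop-hor} applies to $\tilde{\Ll}$; call its density $\rho_0$. The operator $\tilde{\Ll}$ commutes with $\Aa$, so $\rho_0$ is $\Aa$-invariant. On $\Aa$-invariant functions one has $\tilde{\Ll}=\hat{\Ll}$ and $\tilde{\Ll}^*=\hat{\Ll}^*$. Hence the bijectivity statements in (i) hold for $\hat{\Ll}$ on these functions.

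We can thus define $\Aa$-invariant smooth functions by $\tilde\rho_0=\rho_0$ and
\[
\hat{\Ll}^*\tilde\rho_m=-\sum_{l=1}^mZ_{l+2}^*\tilde\rho_{m-l},\qquad\langle\tilde\rho_m,1\rangle=0\qquad(m\geq1).
\]
Indeed, the right-hand side is $\Aa$-invariant and has integral zero. The series $\tilde\rho=\sum_m\lambda^m\tilde\rho_m$ satisfies $Z_\lambda^*\tilde\rho=U_\lambda^*\tilde\rho=\tilde\rho$ and $\langle\tilde\rho,1\rangle=1$. The densities in the theorems are defined by
\begin{equation}\label{eq-rho}
\sum_{m\ge0}\lambda^m\rho_m=(W_\lambda^{-1})^*\tilde\rho.
\end{equation}
They have the stated normalization because $W_\lambda1=1$.

\section{Control of Birkhoff sums to all orders}\label{sec-birk}

Let $\Ff=C^\infty(\Mm)$ in the Diophantine case, and let $\Ff$ be the space of functions with low frequencies otherwise. It is preserved by $\Dd$ and $\Aa$. Split $\Ff=\Ff_0\oplus\Ff_1\oplus\Ff_2$ as follows. Functions in $\Ff_0$ have zero average over $\langle\Rr\rangle$. Those in $\Ff_1$ are $\Rr$-invariant with zero average over $\Aa$. Those in $\Ff_2$ are $\Aa$-invariant.

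\begin{lemma}\label{lem-inv}
The operators $1-U_\Rr$, $\partial_\Pp$ and $\hat{\Ll}$ are bijective on $\Ff_0$, $\Ff_1$ and $\Ff_2/\CC$, respectively.
\end{lemma}

\begin{proof}
The last case was treated above. For the others, write $f=\sum_\chi f_\chi$ with $f_\chi=\int_\Aa da\,\overline{\chi(a)}\,U_af$. Integration by parts on $\Aa$ gives
\[
\|f_\chi\|_{C^k}\le C_{k,l}(1+\|d\chi\|)^{-l}\|f\|_{C^{k+l}}\qquad\text{for all }k,l.
\]
On the space in question, each operator multiplies $f_\chi$ by a number of modulus $\delta(\chi)>0$. Dividing by these numbers yields a finite sum or, in the Diophantine case, a series converging in every $C^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo-birk}]
Every coefficient of $1-Z_\lambda U_\lambda$ preserves the spaces $\Ff_j$ and annihilates constants. On these spaces the series equals, respectively,
\[
1-U_\Rr+\Oo(\lambda),\qquad-\lambda\big(\partial_\Pp+\Oo(\lambda)\big),\qquad-\lambda^2\big(\hat{\Ll}+\Oo(\lambda)\big).
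\]
A formal series with bijective leading coefficient is invertible. So for $f\in\Ff$, Lemma~\ref{lem-inv} gives $\Phi\in\lambda^{-2}\Ff[[\lambda]]$ and $c\in\CC[[\lambda]]$ with
\[
(1-Z_\lambda U_\lambda)\Phi=W_\lambda^{-1}f-c.
\]
Pairing with $\tilde\rho$ shows that $c=\sum_m\lambda^m\langle\rho_m,f\rangle$. By \eqref{eq-nf}, one has $(1-D_\lambda U_\lambda)W_\lambda\Phi=f-c$. Let $F$ be the truncation of $W_\lambda\Phi$ after the power $\lambda^M$. Then $\|F\|_\infty=\Oo(\lambda^{-2})$, and Taylor's formula gives
\[
F-T_\lambda F=f-\sum_{m=0}^M\lambda^m\langle\rho_m,f\rangle+\Oo(\lambda^{M+1})
\]
uniformly on $\Mm$. Apply $I_{\lambda,N}$. The left-hand side telescopes and is bounded by $2\|F\|_\infty/N$.
\end{proof}

\section{Extension to fixed times and arbitrary rotations}\label{sec-mix}

Two simple facts about real one-forms $\alpha$ will be used here and in the next section. If $\alpha(\partial_X)$ and $\alpha(\partial_Y)$ are constant, then $d\alpha(\partial_X,\partial_Y)=\alpha(\partial_{[X,Y]})$. If $\alpha$ vanishes nowhere, it is not exact, since $\Mm$ is compact.

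\begin{lemma}
If $b_1(\Mm)=0$, then $\fr w$ is transitive.
\end{lemma}

\begin{proof}
Otherwise a nonzero functional $\ell$ on $\fr v$ vanishes on $\fr w$ and on the isotropy algebra of some point. As $\ell$ vanishes on $[\fr v,\fr v]$, it is invariant under the connected group of $\fr v$. So it vanishes on all isotropy algebras. Then $\alpha(\partial_Y)=\ell(Y)$ defines a closed, nowhere vanishing one-form, and $b_1(\Mm)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo-mix}]
Now Proposition~\ref{prop-hor} applies to $\hat{\Ll}$ itself, with density $\rho_0$. Write $\lambda^{-2}\log Z_\lambda=H_\lambda=\hat{\Ll}+\sum_{l\ge1}\lambda^lH_l$, with $H_l\in\Dd$. The formal solution $u=\sum_m\lambda^mu_m$ of
\[
\partial_tu=H_\lambda u,\qquad u(0)=W_\lambda^{-1}f
\]
is given by
\[
u_m(t)=e^{t\hat{\Ll}}u_m(0)+\int_0^tds\,e^{(t-s)\hat{\Ll}}h_m(s),\qquad h_m=\sum_{l=1}^mH_lu_{m-l}.
\]
We claim that there are constants $c_m$ such that
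\begin{equation}\label{eq-decay}
\|\partial_t^j(u_m(t)-c_m)\|_{C^k}=\Oo(e^{-\kappa t})\qquad\text{for all }j,k.
\end{equation}
In this proof, every implied constant is a multiple of some $C^{k'}$-norm of $f$. Suppose that \eqref{eq-decay} holds below $m$. The $H_l$ annihilate constants, so $h_m(s)=\Oo(e^{-\kappa s})$ in every $C^k$. Proposition~\ref{prop-hor}(ii) then gives \eqref{eq-decay} for $j=0$, with $c_m=\langle\rho_0,u_m(0)\rangle+\int_0^\infty ds\,\langle\rho_0,h_m(s)\rangle$. The differential equation gives it for $j>0$, which proves the claim. Since $H_\lambda^*\tilde\rho=0$, the series $\langle\tilde\rho,u(t)\rangle$ does not depend on $t$. Comparing $t=0$ with $t\to\infty$ shows that $c_m=\langle\rho_m,f\rangle$.

Let $J=M+2$, and denote truncation after $\lambda^J$ by a superscript $J$. By \eqref{eq-nf} and Taylor's formula, there are $C,k$ such that
\begin{equation}\label{eq-d1}
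\|T_\lambda W_\lambda^Jh-W_\lambda^JZ_\lambda^JU_\lambda h\|_\infty\le C\lambda^{J+1}\inf_{c\in\CC}\|h-c\|_{C^k}
\end{equation}
for all smooth $h$. The infimum may be taken because the left-hand side vanishes on constants. Similarly, the formal identity $Z_\lambda u=e^{\lambda^2\partial_t}u$, Taylor's formula in $t$, and \eqref{eq-decay} give
\begin{equation}\label{eq-d2}
Z_\lambda^Ju^J(t)-u^J(t+\lambda^2)=\Oo(\lambda^{J+1}e^{-\kappa t})\qquad\text{in every }C^k.
\end{equation}

Define $F_n=W_\lambda^JU_\lambda^nu^J(n\lambda^2)$. The operators $U_\lambda^n$ commute with $Z_\lambda^J$ and are bounded on $C^k$ uniformly in $n$ and $\lambda$. Hence \eqref{eq-decay}--\eqref{eq-d2} imply
\[
\|T_\lambda F_n-F_{n+1}\|_\infty=\Oo(\lambda^{J+1}e^{-\kappa\lambda^2n}).
\]
These errors sum to $\Oo(\lambda^{J-1})=\Oo(\lambda^{M+1})$. As $T_\lambda$ is a contraction in the supremum norm and $F_0=f+\Oo(\lambda^{J+1})$, we get $\|T_\lambda^nf-F_n\|_\infty=\Oo(\lambda^{M+1})$ for all $n$. Finally, $F_n=\sum_{m\le J}\lambda^mc_m+\Oo(e^{-\kappa\lambda^2n})$ by \eqref{eq-decay}. This proves \eqref{eq-mix}, and averaging over $n<N$ gives \eqref{eq-birk}.
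\end{proof}

\section{Uniqueness of the invariant measure}\label{sec-unique}

We show that uniqueness can only fail if all steps preserve a certain map from $\Mm$ to the circle, and that this happens for at most countably many $\lambda$. The number $\lambda_0$ is decreased finitely many times along the way.

\subsection{The group generated by the steps}

Let $\varepsilon$ and the norm on $\fr g$ be as in Lemma~\ref{lem-zas} of Appendix~\ref{app-A}. Choose a positive multiple $K$ of the number of components of $\langle\Rr\rangle$ such that $\Rr^K=e^{X_0}$, with $X_0\in\fr r$ and $\|X_0\|<\varepsilon/2$. It suffices to prove uniqueness for the $K$-step chain. This chain has the form \eqref{eq-T}, with rotation $\Rr^K$ and first-order term $K\Pp+\sum_{i=1}^K\Ad_\Rr^{1-i}\Qq_{\sigma_i}$. Its compact group is the identity component $\Aa^0$. Its algebras $\fr w$ and $\fr v$ are unchanged, because the $\Rr^{1-i}$ meet every component of $\Aa$.

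We may therefore assume that $\Aa$ is a torus and $\Rr=e^{X_0}$. We also replace $\Sigma$ by the compact support of the law of $(\Pp_{n,\sigma})_{n\ge1}$. Then $\Tt_{\lambda,\sigma}=e^{X_\sigma(\lambda)}$ with $\|X_\sigma(\lambda)\|<\varepsilon$, where $X_\sigma$ is analytic in $\lambda$ and
\begin{equation}\label{eq-X}
X_\sigma(\lambda)=X_0+\lambda(\Pp+\Psi\Qq_\sigma)+\Oo(\lambda^2),\qquad
\Psi=\frac{\ad X_0}{1-e^{-\ad X_0}}.
\end{equation}

Next we arrange that $\bar X(\lambda)=\EE X_\sigma(\lambda)$ commutes with $\Aa$. Since $\ad X_0$ is semisimple, the map $(S,Y)\mapsto\Ad_{e^S}(X_0+Y)$ on $\operatorname{Ran}\ad X_0\times\ker\ad X_0$ is an analytic diffeomorphism near $(0,0)$. So conjugation by an analytic family $\one+\Oo(\lambda^2)$ brings $\bar X$ to the form $X_0+\lambda(\Pp+\Oo(\lambda))$ inside $\ker\ad X_0$. Repeat the argument in this subalgebra, at the point $\Pp$. Conjugation by a family $\one+\Oo(\lambda)$ commuting with $X_0$ then makes $\bar X$ commute with $\Pp$ too, and hence with $\Aa$. Both conjugations preserve \eqref{eq-X}, the number of invariant measures, and the weak convergence in Corollary~\ref{coro}. We work with the conjugated family.

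For fixed $\lambda$, let $\Ee$ be the closed subgroup of $\Gg$ generated by the $e^{X_\sigma(\lambda)}$. Let $\Bb\supset\Ee$ be the closed subgroup generated by $\Aa$ and the groups $\exp(\RR X_\sigma(\lambda))$. It is connected. Denote the Lie algebras by $\fr e$ and $\fr b$.

\begin{lemma}\label{lem-B}
For $0<\lambda\le\lambda_0$, the group $\Bb$ is transitive on $\Mm$, the identity component $\Ee^0$ is normal in $\Bb$, and $\Bb/\Ee^0$ is nilpotent. Moreover, there are finitely many $\fr g$-valued functions $Y_i$, analytic near $[0,\lambda_0]$, such that the $Y_i(0)$ form a basis of $\fr v$, $Y_i(\lambda)\in\fr b$ for $\lambda>0$, and the $\partial_{Y_i(\lambda)}$ span every tangent space.
\end{lemma}

\begin{proof}
The analytic functions $\lambda^{-1}\Ad_a(X_\sigma-\bar X)$, $a\in\Aa$, take values in $\fr b$ and equal $\Ad_a\Psi\Qq_\sigma$ at $\lambda=0$. These limits generate $\fr w$, because $\Psi$ is an invertible function of $\ad X_0$. Choose the $Y_i$ among these functions, their iterated brackets and the constant elements of $\fr r$. The spanning property holds at $\lambda=0$, hence for small $\lambda$. This gives transitivity.

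Let $\fr c$ be the Lie algebra generated by $\fr e$ and the $X_\sigma(\lambda)$. By Lemma~\ref{lem-zas}, $\fr e$ is an ideal of $\fr c$ and $\fr c/\fr e$ is nilpotent. Note that $\bar X\in\fr c$. The operator $\ad\bar X$ preserves each weight space $\fr g_\chi\subset\fr g_\CC$ of $\Aa$, and acts there as $d\chi(X_0)+\lambda\,d\chi(\Pp)+\Oo(\lambda^2)$. The pair $(d\chi(X_0),d\chi(\Pp))$ determines $\chi$. For small $\lambda>0$, the spectra on different weight spaces are therefore disjoint, and $\ad\bar X$ is invertible on $\fr g_\chi$ for $\chi\ne1$.

It follows that the weight projections are polynomials in $\ad\bar X$. So $\fr c$ and $\fr e$ are $\Aa$-invariant. As $\ad\bar X$ is nilpotent on $\fr c/\fr e$, only the trivial weight occurs there, that is, $[\fr r,\fr c]\subset\fr e$. Thus $\fr e$ is an ideal of $\fr c+\fr r$ with nilpotent quotient. The connected group of $\fr c+\fr r$ is dense in $\Bb$, and the claims follow.
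\end{proof}

\subsection{Resonant couplings}

\begin{defini}
A coupling $\lambda\in(0,\lambda_0]$ is \emph{resonant} if there are a continuous character $\chi\ne1$ of $\Bb$ with $\chi(\Ee)=1$ and a map $\phi:\Mm\to\mathbb S^1$ with $\phi(b\cdot x)=\chi(b)\phi(x)$ for all $b\in\Bb$, $x\in\Mm$.
\end{defini}

\begin{proposi}\label{prop-count}
There are at most countably many resonant couplings, and none if $b_1(\Mm)=0$.
\end{proposi}

\begin{proof}
If $\lambda$ is resonant, then $\phi$ is smooth and $\alpha=d\phi/(2\pi i\phi)$ is a closed real form with $\alpha(\partial_Y)=d\chi(Y)/(2\pi i)$ for $Y\in\fr b$. It vanishes nowhere, so it is not exact and $b_1(\Mm)\ne0$.

Choose $\sigma_0,\dots,\sigma_q$ so that the $\Qq_{\sigma_j}$ have the same affine hull as all the $\Qq_\sigma$. This hull contains $0$, as $\Qq_\sigma$ is centered. Fix finitely many loops $\gamma_l$ generating $H_1(\Mm,\ZZ)$. The form $\alpha$ satisfies
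\begin{equation}\label{eq-sys}
d\alpha=0,\qquad\alpha(\partial_{Y_i(\lambda)})=c_i,\qquad\int_{\gamma_l}\alpha=p_l,\qquad\alpha(\partial_{X_{\sigma_j}(\lambda)})=m_j,
\end{equation}
with a constant real vector $c$ and integer vectors $p\ne0$ and $m$. It suffices to show that, for fixed $p\neq0$ and $m$, this system has a solution $(\alpha,c)$ for only finitely many $\lambda\in(0,\lambda_0]$.

The second equation forces $\alpha=G_\lambda^{-1}\sum_ic_i\partial_{Y_i(\lambda)}$, where $G_\lambda=\sum_i\partial_{Y_i(\lambda)}\otimes\partial_{Y_i(\lambda)}$ is an isomorphism from $T^*\Mm$ to $T\Mm$. After this substitution, \eqref{eq-sys} is a family of affine equations for $c$ with coefficients analytic near $[0,\lambda_0]$. The coefficient matrix and the augmented matrix have finitely many columns, so their ranks are constant outside a finite set. Hence, if the system is solvable for infinitely many $\lambda$, it has solutions $(\alpha_\lambda,c_\lambda)$ for all small $\lambda>0$. We show that this is impossible.

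Along a sequence $\lambda\to0$, the vectors $c_\lambda/|c_\lambda|$ converge. The forms $\alpha_\lambda/|c_\lambda|$ then converge to a closed, nowhere vanishing form. Its period vector $\lim p/|c_\lambda|$ is nonzero, so $|c_\lambda|$ has a finite positive limit. Thus $\alpha_\lambda\to\alpha_0$, and $\ell(Y)=\alpha_0(\partial_Y)$ is a nonzero linear functional on $\fr v$. Since $\alpha_0$ is closed, $\ell$ vanishes on $[\fr v,\fr v]$. In particular, it is invariant under $\Ad_\Aa$ and $\Psi$.

The last equation in \eqref{eq-sys} gives $m_j=\ell(X_0)$ for every $j$. Subtracting two of these equations, dividing by $\lambda$ and using \eqref{eq-X} yields $\ell(\Qq_{\sigma_j}-\Qq_{\sigma_0})=0$. Therefore $\ell(\fr w)=0$.

If $Y\in\fr r$ and $e^Y=\one$, the constant $\alpha_\lambda(\partial_Y)$ is the period of $\alpha_\lambda$ along the loop $t\mapsto e^{tY}\cdot x$. Here we use that a basis of $\fr r$ can be included among the $Y_i$. This period is an integer determined by $p$. Such $Y$ span $\fr r$. So $\alpha_\lambda(\partial_Y)=\ell(Y)$ for all $Y\in\fr r$, and $e^Y\mapsto e^{2\pi i\ell(Y)}$ is a character of $\Aa$. Choose $t_j$ with $\sum t_j=1$ and $\sum t_j\Qq_{\sigma_j}=0$. Then
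\[
\ell(X_0)=\sum_jt_j\,\alpha_\lambda(\partial_{X_{\sigma_j}(\lambda)})=\ell(X_0)+\lambda\,\ell(\Pp)+\Oo(\lambda^2),
\]
so $\ell(\Pp)=0$. Also $\ell(X_0)=m_0\in\ZZ$. The character is thus trivial on $\Rr$ and on $\exp(\RR\Pp)$, hence on $\Aa$. This gives $\ell(\fr r)=0$ and $\ell=0$, a contradiction.
\end{proof}

\subsection{Reduction to a flag manifold}

For $1\le d\le\dim\Mm$, the fields $\partial_{Y_1}\wedge\dots\wedge\partial_{Y_d}$ with arbitrary $Y_i\in\fr g$ lie in a finite-dimensional space. On it, the $C^1$-norm is bounded by a multiple of the supremum norm. So there is $r_0>0$, independent of $\lambda$, with the following property.
\begin{itemize}
\item[(B1)] Each such field that is not identically zero is nowhere zero on some ball of radius $r_0$.
\end{itemize}
By Corollary~\ref{coro} and $\rho_0>0$, we can make a last reduction of $\lambda_0$ so that the following holds too.
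\begin{itemize}
\item[(B2)] For $0<\lambda\le\lambda_0$, every invariant measure gives positive mass to every ball of radius $r_0$.
\end{itemize}

Fix $\lambda\in(0,\lambda_0]$, and let $\pi_1(\Mm)$ be virtually nilpotent. Proposition~\ref{prop-distal} in Appendix~\ref{app-B} provides a semisimple quotient $\bar{\Bb}$ of $\Bb$ without compact factors, a flag manifold $\Zz$ of $\bar{\Bb}$, and a $\Bb$-equivariant map $\pi:\Mm\to\Zz$ that is \emph{distal}. This means that $\inf_{b\in\Bb}\operatorname{dist}(bx,by)>0$ for distinct points $x,y$ of one fiber. The space $\Zz$ may be a point, in which case the statements about it below are trivial.

By Lemma~\ref{lem-B}, $\Ee^0$ maps onto $\bar{\Bb}$. So the steps generate a Zariski dense semigroup in $\bar{\Bb}$. Let $S_n$ be the product of the first $n$ steps. We use the following results of Furstenberg, Guivarc'h--Raugi, Goldsheid--Margulis and Benoist; see \cite[Chapter 10]{BQ2} and \cite{Ben}.
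\begin{itemize}
\item[(F1)] The chain on $\Zz$ has a unique invariant measure $\eta$. Every open Bruhat cell has full $\eta$-measure.
\item[(F2)] The Lyapunov vector lies in the open Weyl chamber. Hence, almost surely, the vectors of $\bar{\fr b}$ that decay exponentially under $\Ad S_n$ form the nilradical of a minimal parabolic subalgebra.
\item[(F3)] The set $\supp\eta$ is Zariski dense. It is the closure of the set of attracting fixed points of the loxodromic elements of the semigroup.
\end{itemize}

\begin{lemma}\label{lem-an}
Let $h$ be real analytic on an open set $\Omega\subset\Zz$ that meets $\supp\eta$. If $h=0$ on $\Omega\cap\supp\eta$, then $h=0$ on a nonempty open set.
\end{lemma}

\begin{proof}
Take a loxodromic element $g$ of the semigroup with attracting point in $\Omega$. In exponential coordinates on the open cell attracted to this point, $g$ is a linear contraction, diagonalizable over $\CC$. Suppose that the Taylor series of $h$ at $0$ is nonzero. In eigencoordinates, composition with $g$ multiplies each monomial by a scalar. Let $\theta$ be the largest modulus of these scalars among the monomials of $h$; it is attained finitely often. Along a subsequence, $\theta^{-n}h\circ g^n$ converges pointwise on the cell to a nonzero polynomial. Since $g(\supp\eta)\subset\supp\eta$, this polynomial vanishes on the part of $\supp\eta$ in the cell. That contradicts (F3).
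\end{proof}

The relative form of Furstenberg's structure theorem \cite{Fu2,AuJ} states that a distal extension of minimal compact metric systems is a tower of isometric extensions. Here the levels are homogeneous spaces $\Bb/H_j$, with $H_j$ decreasing to the stabilizer $H$ of a point of $\Mm$. The tower is finite, because the $H_j/H$ are decreasing compact manifolds. At each level, $H_j$ acts on $H_j/H_{j+1}$ through a dense subgroup of a compact group $K_j$. Composing the $K_j$-invariant probability measures gives measures $m_z$ on the fibers $\pi^{-1}(z)$ with $bm_z=m_{bz}$. They are invariant under the transitive stabilizer of the fiber, hence smooth. The measure
\[
\hat\nu=\int\eta(dz)\,m_z
\]
is invariant for the chain.

\begin{lemma}\label{lem-fur}
If $\hat\nu$ is ergodic, it is the only invariant measure.
\end{lemma}

\begin{proof}
We argue as in \cite{Fu1}. Suppose that uniqueness holds on $\Bb/H_j$, as it does on $\Zz$. Let $\nu$ be invariant on $\Bb/H_{j+1}$. By compactness, it lifts to an invariant measure on the principal bundle $\Bb\times_{H_j}K_j$. Translate the lift on the right by $k\in K_j$ and project back. This gives invariant measures $\nu_k$, continuous in $k$, with $\nu_\one=\nu$. Their average over $K_j$ is the image of $\hat\nu$, which is ergodic and hence extremal. So all $\nu_k$ equal this image. Induction on $j$ finishes the proof.
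\end{proof}

\subsection{Ergodicity away from resonances}

\begin{proposi}\label{prop-erg}
If $\lambda$ is not resonant, then $\hat\nu$ is ergodic.
\end{proposi}

\begin{proof}
Suppose not. Then there is a Borel indicator function $F$ with $0<\hat\nu(F)<1$ and $F(gx)=F(x)$ for almost every step $g$ and $\hat\nu$-almost every $x$. Both $F\hat\nu$ and $(1-F)\hat\nu$ are multiples of invariant measures. We show that $F$ is $\hat\nu$-almost surely constant on a ball of radius $r_0$, which contradicts (B2).

\emph{Step 1: invariance under the stable group.}
The spaces $L^2(m_z)$ form a Hilbert bundle over $\Zz$, on which $\Bb$ acts continuously and fiberwise unitarily. Restricting $F$ to the fibers gives a measurable section $s$ with $s(gz)=gs(z)$ almost surely. By Lusin's theorem, $s$ is continuous on a compact set $\Zz'$ with $\eta(\Zz')>1/2$. By Birkhoff's and Fubini's theorems, we can fix one typical sequence of steps and a set $\Zz''$ of full measure with the following property. For $z\in\Zz''$, one has $s(S_nz)=S_ns(z)$ for all $n$, and $S_nz\in\Zz'$ for a set of times of density greater than $1/2$.

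Let $\fr u\subset\fr b$ be the subalgebra of vectors that decay exponentially under $\Ad S_n$, and let $U$ be its connected group. By Oseledets' theorem the sequence $\Ad S_n$ is Lyapunov regular, so $\fr u$ maps onto the corresponding subspace of the quotient $\bar{\fr b}$. By (F1) and (F2), $U$ has a unique open orbit $\mathcal C\subset\Zz$, and $\eta(\mathcal C)=1$.

Let $u\in U$ and $z,uz\in\Zz''$. Then $u_n=S_nuS_n^{-1}\to\one$, and
\[
\|s(uz)-us(z)\|=\|s(u_nS_nz)-u_ns(S_nz)\|.
\]
For infinitely many $n$, both $S_nz$ and $u_nS_nz=S_nuz$ lie in $\Zz'$. Along these times the right-hand side tends to zero. So $s(uz)=us(z)$.

Fix $z_0\in\mathcal C\cap\Zz''$, and regard the orbit $\Yy=\Bb\,s(z_0)$ as an analytic homogeneous manifold over $\Zz$. Then $s_0(uz_0)=us(z_0)$ is a well-defined analytic section $\mathcal C\to\Yy$, equal to $s$ almost everywhere.

\emph{Step 2: continuation to a finite cover.}
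Call an analytic section of $\Yy$ a \emph{branch} if it is defined on a connected open set of full $\eta$-measure and equals $s$ almost everywhere. Two branches agree on $\supp\eta$ wherever both are defined. By Lemma~\ref{lem-an}, they agree on a nonempty open set. Tangency of a vector field to a section is an analytic condition. Hence the subalgebra $\fr k\subset\fr b$ of elements whose vector fields are tangent to a branch is the same for all branches. It contains $\fr u$.

For almost every step $g$, the section $z\mapsto g^{-1}s_0(gz)$ is a branch. So these $g$, and therefore all of $\Ee$, normalize $\fr k$. The image of $\fr k$ in $\bar{\fr b}$ is thus an ideal containing the nilradical of a minimal parabolic subalgebra. As there are no compact factors, it is all of $\bar{\fr b}$.

Let $O\subset\Yy$ be the orbit of $s(z_0)$ under the connected group of $\fr k$. It contains $s_0(\mathcal C)$ and has the same dimension, so $O\to\Zz$ is a covering. By Levi's theorem, $\fr k$ has a subalgebra mapping isomorphically onto $\bar{\fr b}$. Its connected group is semisimple and linear, so it has finite center. A maximal compact subgroup of it is transitive on $\Zz$. This subgroup has open orbits on the connected space $O$, and so is transitive on $O$. Thus $O$ is compact and the covering is finite. For almost every step $g$, the set $g^{-1}O$ is an orbit of the group of $\fr k$ that meets $O$, so it equals $O$. Therefore $\Ee$ preserves $O$.

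\emph{Step 3: the continuation is locally constant.}
Consider the finite cover $\tilde{\Mm}=O\times_\Zz\Mm$ of $\Mm$. A point $o\in O$ is an $L^2$-function on a fiber of $\pi$. So $\tilde F(o,x)=o(x)$ defines an element of $L^2(\tilde{\Mm})$ with respect to volume. It is invariant under the diagonal action of $\Ee$.

Let $\tilde{\Bb}$ be the universal cover of $\Bb$, and let $\tilde{\Ee}$ be the preimage of $\Ee$. The action of $\tilde{\Bb}$ on $\Zz$ lifts to the cover $O$. Hence $\tilde{\Bb}$ acts on $\tilde{\Mm}$, transitively on each component $\Mm_1=\tilde{\Bb}/H'$. An element of $\tilde{\Ee}$ now acts on $O$ in two ways, which differ by a deck transformation. The deck group is finite, so the two actions agree on a closed subgroup $\Ee'$ of finite index in $\tilde{\Ee}$. Thus $\tilde F$ is invariant under $\Ee'\subset\tilde{\Bb}$.

The group $\Ee'$ contains $\tilde{\Ee}^0$, which is normal in $\tilde{\Bb}$ with nilpotent quotient. So the restriction of $\tilde F$ to $\Mm_1$ descends to $\tilde{\Bb}/\overline{\tilde{\Ee}^0H'}$. This is a compact homogeneous space of a connected nilpotent Lie group, that is, a nilmanifold. A group of translations of a nilmanifold is ergodic if it is ergodic on the maximal torus factor; see \cite{BeG}, which extends a theorem of Parry.

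If $\tilde F$ were nonconstant on $\Mm_1$, a nontrivial character of this torus would therefore be $\Ee'$-invariant. It would give $\phi_1:\Mm_1\to\mathbb S^1$ with $\phi_1(bx)=\chi(b)\phi_1(x)$, where $\chi\ne1$ is a character of $\tilde{\Bb}$ that is trivial on $\Ee'$. Multiply the values of $\phi_1$ over each fiber of $\Mm_1\to\Mm$, and raise the product to the power $[\tilde{\Ee}:\Ee']!$. The resulting function on $\Mm$ transforms by a positive power of $\chi$. This power is nontrivial, since $\tilde{\Bb}$ is connected. It is trivial on $\tilde{\Ee}$ and so descends to $\Bb$. Then $\lambda$ would be resonant.

Hence $\tilde F$ is almost everywhere constant on each component of $\tilde{\Mm}$. By continuity in $o$, this holds on the fiber over every $o\in O$. Consequently, on $\pi^{-1}(\mathcal C)$ the function $F$ agrees $\hat\nu$-almost surely with the locally constant function $x\mapsto\tilde F(s_0(\pi x),x)$.

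\emph{Step 4: the set $\pi^{-1}(\mathcal C)$ contains a ball of radius $r_0$.}
We may assume that $d=\dim\Zz>0$. For $u\in U$ one has $\operatorname{dist}(S_nx,S_nux)\to0$. As $\pi$ is distal, it is injective on every $U$-orbit. Choose $Y_1,\dots,Y_d\in\fr u$ whose vector fields are independent at a point of $\mathcal C$. By (B1), their vector fields on $\Mm$ are independent throughout a ball of radius $r_0$. For $x$ in this ball, the orbit $Ux$ has dimension at least $d$, and so does $U\pi(x)$. Hence $\pi(x)\in\mathcal C$. The ball is connected, so $F$ is almost surely constant on it by Step 3.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo-unique}]
By Proposition~\ref{prop-erg} and Lemma~\ref{lem-fur}, the invariant measure is unique for every nonresonant $\lambda\in(0,\lambda_0]$. Now apply Proposition~\ref{prop-count}.
\end{proof}

\section{An application to Lyapunov exponents}\label{sec-app}

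Consider the random Jacobi matrix
\[
(H\psi)_n=-\psi_{n+1}-\psi_{n-1}+\lambda V_{\sigma_n}\psi_n,\qquad\psi_n\in\CC^L.
\]
Here $V_\sigma$ is a bounded random Hermitian matrix whose law is not carried by an affine hyperplane of the Hermitian matrices. Its mean $\bar V$ is arbitrary. For $\bar V=0$, a particular covariance and $E\ne0$, the order $\lambda^2$ of the Lyapunov exponents at energy $E$ is computed in \cite[Section 5]{SSB}.

\begin{proposi}
For every $E\in(-2,2)$, each Lyapunov exponent $\gamma_{p,\lambda}(E)$, $1\le p\le L$, has an asymptotic expansion to all orders in $\lambda$.
\end{proposi}

\begin{proof}
Put $E=-2\cos k$. By \cite[Section 5.1]{SSB}, the transfer matrices are conjugate to $\Rr e^{\lambda\Pp_{1,\sigma}}\in\mathrm U(L,L)$, with
\[
\Rr=\begin{pmatrix}e^{-ik}&0\\0&e^{ik}\end{pmatrix},\qquad
\Pp_{1,\sigma}=\frac{i}{2\sin k}\begin{pmatrix}V_\sigma&V_\sigma\\-V_\sigma&-V_\sigma\end{pmatrix}.
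\]
They act on the manifold $\Mm=(\mathrm U(L)\times\mathrm U(L))/\mathbb T^L$ of isotropic flags. If $\bar V\ne0$, then $\Pp$ does not commute with $\Rr$. However, $e^{2ik}\ne1$, so averaging over $\langle\Rr\rangle$ removes the off-diagonal blocks. Thus $\hat{\Pp}$ is anti-Hermitian and $\langle\hat{\Pp}\rangle$ is compact. The same averaging shows that $\fr w$ contains $\diag(iV,-iV)$ for every Hermitian $V$. These matrices generate a transitive algebra \cite[Section 5.2]{SSB}.

By Furstenberg's formula, $\sum_{l\le p}\gamma_{l,\lambda}=\nu_\lambda(f_{p,\lambda})$ for an invariant measure $\nu_\lambda$. Here $f_{p,\lambda}=\EE\log\|\Tt_{\lambda,\sigma}\phi_1\wedge\dots\wedge\Tt_{\lambda,\sigma}\phi_p\|$, where $(\phi_l)$ is an orthonormal frame of the flag. This function is jointly smooth in $\lambda$ and the flag. Expand it in $\lambda$, and apply Theorem~\ref{theo-mix} and Corollary~\ref{coro} to each coefficient.
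\end{proof}

\appendix

\section{Groups generated near the identity}\label{app-A}

The following is a version of the Zassenhaus lemma; compare \cite[Chapter 8]{Rag} and \cite{BrG}. A proof is included because we need $\varepsilon$ to be independent of the subgroup. Choose a norm on $\fr g$ with $\|[X,Y]\|\le\|X\|\|Y\|$.

\begin{lemma}\label{lem-zas}
There is $\varepsilon>0$ with the following property. Let $\mathcal X\subset\fr g$ consist of elements of norm less than $\varepsilon$. Let $\Ee$ be the closed group generated by $\exp\mathcal X$, with Lie algebra $\fr e$, and let $\fr c$ be the Lie algebra generated by $\fr e$ and $\mathcal X$. Then $\fr e$ is an ideal of $\fr c$, and $\fr c/\fr e$ is nilpotent.
\end{lemma}

\begin{proof}
Take $\varepsilon<\log2$ so small that for $\|X\|,\|Y\|<\varepsilon$ the group commutator of $e^X$ and $e^Y$ equals $e^{Y'}$ with $\|Y'\|\le\|Y\|/2$. For $X\in\mathcal X$, the operator $\ad X$ is given by the logarithmic series in $\Ad e^X$. So it preserves $\fr e$, and $\fr e$ is an ideal.

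Suppose that $\fr c/\fr e$ is not nilpotent. Dividing repeatedly by the center gives a nonzero quotient $\fr c'$ with trivial center, generated by the image of $\mathcal X$. The adjoint action induces a representation $\tau$ of $\Ee$ on $\fr c'$, trivial on $\Ee^0$. Put $\mathcal S_1=\exp\mathcal X$, and let $\mathcal S_{k+1}$ consist of the commutators of elements of $\mathcal S_1$ with elements of $\mathcal S_k$. These sets shrink to $\one$, so they eventually lie in $\Ee^0$. On the other hand, $\tau$ is nontrivial on $\mathcal S_1$, since $\fr c'$ is not Abelian.

Take the largest $k$ for which some $t\in\mathcal S_k$ has $\tau(t)\ne1$. Then $\tau(t)$ commutes with $\tau(e^X)$, and hence with $\ad X$ on $\fr c'$, for all $X\in\mathcal X$. Since $\tau(t)$ is an automorphism, $\tau(t)X-X$ is central in $\fr c'$, and so is zero. Thus $\tau(t)$ fixes a generating set, a contradiction.
\end{proof}

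\section{Compact homogeneous spaces as distal extensions}\label{app-B}

\begin{proposi}\label{prop-distal}
Let a connected Lie group $\Bb$ act transitively on a compact manifold $\Mm$ with virtually nilpotent fundamental group. Then there is a distal equivariant map from $\Mm$ onto a flag manifold of a quotient $\bar{\Bb}$ of $\Bb$. Here $\bar{\Bb}$ is semisimple, with trivial center and without compact factors, and may be trivial.
\end{proposi}

\begin{proof}
We may take $\Bb$ simply connected. Write $\Mm=\Bb/H$, so that $\Gamma=H/H^0\cong\pi_1(\Mm)$. Let $N$ be the normalizer of the Lie algebra $\fr h$ of $H$. Compositions of distal maps are distal, so we treat the normalizer fibration $\Bb/H\to\Bb/N$ and its base separately. We use a criterion that is immediate from cocompactness. For closed cocompact subgroups $H_1\subset H_2$ of a Lie group $G$, the map $G/H_1\to G/H_2$ is distal if and only if the base point of $H_2/H_1$ lies in the closure of no other $H_1$-orbit.

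\emph{The fiber.} By the criterion, it suffices to show that $G=N/H^0$ acts distally on $G/\Gamma$. The group $\Gamma$ is discrete, cocompact, finitely generated and virtually nilpotent. So $G$ is compactly generated and has polynomial growth. By Losert's theorem \cite{Lo}, $G$ has a largest compact normal subgroup $C$, and $G/C$ embeds as a closed cocompact subgroup of a group $\mathcal N\rtimes\mathcal K$. Here $\mathcal N$ is a connected, simply connected nilpotent Lie group, and $\mathcal K$ is a compact group acting faithfully on it.

The image $\Gamma'$ of $\Gamma$ is discrete and cocompact in $\mathcal N\rtimes\mathcal K$. By Auslander's theorem \cite{AuL}, $\Gamma'\cap\mathcal N$ is a lattice in $\mathcal N$ and has finite index in $\Gamma'$. The action of $\mathcal N$ on $(\mathcal N\rtimes\mathcal K)/(\Gamma'\cap\mathcal N)$ preserves the projection to $\mathcal K$. Its fibers are nilmanifolds, on which the group of translations is distal \cite{AGH}. So $\mathcal N$ acts distally, and by cocompactness so does $\mathcal N\rtimes\mathcal K$. Distality passes to factors and subsystems. Hence $G$ acts distally on $G/C\Gamma$.

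It remains to consider $G/\Gamma\to G/C\Gamma$. The automorphisms of $\Bb$ that preserve $\fr h$ form a real algebraic group, which has finitely many components. This group acts on $G$ and preserves $C^0$. Its identity component acts on the compact connected group $C^0$ by inner automorphisms. So $\Gamma$ acts on $C^0$ through a relatively compact group of automorphisms. It therefore preserves a metric on the component of the base point in $C\Gamma/\Gamma$. This component is open and $\Gamma$-invariant, so the criterion applies.

\emph{The base.} Let $\mathbf B$ be the Zariski closure of $\Ad\Bb$, and let $\mathbf N$ be the stabilizer of $\fr h$ in $\mathbf B$. The image of $\Bb$ in $\mathbf B/\mathbf N[\mathbf B,\mathbf B]$ is compact and Zariski dense. Compact linear groups are real algebraic, so this image is open in the group of real points. By Chevalley's theorem, the real Lie algebra of $[\mathbf B,\mathbf B]$ lies in $\ad\fr b$. Hence $\Bb/N$ is open in $\mathbf B(\RR)/\mathbf N(\RR)$. It is thus one of the finitely many, mutually homeomorphic components of that space, which is therefore compact. By \cite[Proposition 9.3]{BT}, such a quotient is compact only if $\mathbf N$ contains a maximal connected $\RR$-split solvable subgroup. In particular, $\mathbf N$ contains the unipotent radical. Dividing by it, we may assume that $\mathbf B$ is reductive.

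In a suitable restricted root decomposition $\fr m\oplus\fr a\oplus\bigoplus_\beta\fr g_\beta$, the real Lie algebra $\fr n$ of $\mathbf N$ contains $\fr a$ and all $\fr g_\beta$ with $\beta>0$. So it is the sum of its intersections with the summands. If it contains $0\ne Y\in\fr g_{-\beta}$, then it contains $(\ad Y)^2\fr g_\beta$, which equals $\fr g_{-\beta}$ by the representation theory of $\fr{sl}_2$. Thus $\fr q=\fr m+\fr n$ is a parabolic subalgebra. Let $Q$ be its parabolic subgroup.

The algebra $\fr n$ is the sum of the nilpotent radical of $\fr q$ and of a subalgebra that is stable under the Cartan involution, hence reductive. So $\mathbf N(\RR)$ and $Q$ have the same unipotent radical. Its normalizer is $Q$, and therefore $\mathbf N(\RR)\subset Q$. Finally, $\fr a$ and the root spaces in $\fr q$ generate a cocompact normal subgroup of $Q$ contained in $\mathbf N(\RR)$. So $Q$ acts on $Q/\mathbf N(\RR)$ through a compact group, and $\Bb/N\to\Zz=\mathbf B(\RR)/Q$ is distal. The space $\Zz$ is a flag manifold of the connected adjoint group $\bar{\Bb}$ of the noncompact simple factors of $\mathbf B$, and $\Bb$ maps onto $\bar{\Bb}$.
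\end{proof}

\begin{thebibliography}{99}

\bibitem{AuJ} J. Auslander, \emph{Minimal Flows and Their Extensions}, North-Holland, 1988.

\bibitem{AuL} L. Auslander, Bieberbach's theorems on space groups and discrete uniform subgroups of Lie groups, \emph{Ann. of Math.} 71 (1960).

\bibitem{AGH} L. Auslander, L. Green and F. Hahn, \emph{Flows on Homogeneous Spaces}, Princeton Univ. Press, 1963.

\bibitem{BeG} B. Bekka and Y. Guivarc'h, On the spectral theory of groups of affine transformations of compact nilmanifolds, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 48 (2015); arXiv:1106.2623.

\bibitem{BZ} T. B\'enard and Z. Zhang, Rigidity and equidistribution of random walks by diffeomorphisms near the conservative regime, arXiv:2605.27008.

\bibitem{Ben} Y. Benoist, Propri\'et\'es asymptotiques des groupes lin\'eaires, \emph{Geom. Funct. Anal.} 7 (1997).

\bibitem{BQ1} Y. Benoist and J.-F. Quint, Random walks on projective spaces, \emph{Compos. Math.} 150 (2014).

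\bibitem{BQ2} Y. Benoist and J.-F. Quint, \emph{Random Walks on Reductive Groups}, Springer, 2016.

\bibitem{BT} A. Borel and J. Tits, Groupes r\'eductifs, \emph{Publ. Math. IH\'ES} 27 (1965).

\bibitem{BK} A. Bovier and A. Klein, Weak disorder expansion of the invariant measure for the one-dimensional Anderson model, \emph{J. Stat. Phys.} 51 (1988).

\bibitem{BrG} E. Breuillard and T. Gelander, On dense free subgroups of Lie groups, \emph{J. Algebra} 261 (2003).

\bibitem{CK} M. Campanino and A. Klein, Anomalies in the one-dimensional Anderson model at weak disorder, \emph{Comm. Math. Phys.} 130 (1990).

\bibitem{DF} A. Debussche and E. Faou, Weak backward error analysis for SDEs, \emph{SIAM J. Numer. Anal.} 50 (2012); arXiv:1105.0489.

\bibitem{DS} F. Dorsch and H. Schulz-Baldes, Random M\"obius dynamics on the unit disc and perturbation theory for Lyapunov exponents, arXiv:2008.02174.

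\bibitem{Fu1} H. Furstenberg, Strict ergodicity and transformation of the torus, \emph{Amer. J. Math.} 83 (1961).

\bibitem{Fu2} H. Furstenberg, The structure of distal flows, \emph{Amer. J. Math.} 85 (1963).

\bibitem{GR} Y. Guivarc'h and A. Raugi, Actions of large semigroups and random walks on isometric extensions of boundaries, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 40 (2007), 209--249.

\bibitem{IK} K. Ichihara and H. Kunita, A classification of the second order degenerate elliptic operators and its probabilistic characterization, \emph{Z. Wahrsch. Verw. Gebiete} 30 (1974); supplements and corrections, 39 (1977).

\bibitem{Ku} H. Kunita, \emph{Stochastic Flows and Stochastic Differential Equations}, Cambridge Univ. Press, 1990.

\bibitem{Lo} V. Losert, On the structure of groups with polynomial growth III, \emph{J. Algebra} 554 (2020); arXiv:2002.09197.

\bibitem{Rag} M. S. Raghunathan, \emph{Discrete Subgroups of Lie Groups}, Springer, 1972.

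\bibitem{SSB} C. Sadel and H. Schulz-Baldes, Random Lie group actions on compact manifolds: A perturbative analysis, \emph{Ann. Probab.} 38 (2010), 2224--2257; arXiv:0802.2909.

\bibitem{Sp} A. Speis, Weak disorder expansions for the Anderson model on a one-dimensional strip at the center of the band, \emph{Comm. Math. Phys.} 149 (1992), 549--571.

\bibitem{TT} D. Talay and L. Tubaro, Expansion of the global error for numerical schemes solving stochastic differential equations, \emph{Stochastic Anal. Appl.} 8 (1990).

\end{thebibliography}
\end{document}
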